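\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\e{\mathrm{e}}
\newcommand\iu{\mathrm{i}}

\begin{document}

\title{A short proof of the central limit theorem\\
for random walks with counterbalanced steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a walk in which each step is, with probability $p>0$, a fresh
sample from a law $\mu$, and otherwise the opposite of a uniformly chosen
earlier step. Bertoin showed that this walk is asymptotically normal
whenever $\mu$ has a finite second moment. We give a short proof of his
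theorem from first principles. Up to a small error, the characteristic
function of the centered walk obeys the same one-step recursion as that of
a Gaussian variable. Because of counterbalancing, this recursion does not
amplify errors, and it suffices to add them up.

\medskip\noindent
\textbf{Keywords:} Counterbalanced random walk, elephant random walk,
central limit theorem, characteristic function.

\medskip\noindent
\textbf{Mathematics Subject Classification:} 60F05; 60G50.
\end{abstract}

\section{Introduction}

The aim of this note is to give an elementary proof of Bertoin's central
limit theorem \cite{Ber} for random walks with counterbalanced steps. We
begin by recalling where the model comes from.

The elephant random walk of Sch\"utz and Trimper \cite{SchTr} moves on the
integers by recalling one of its past steps at random, and then either
repeating or reversing it. K\"ursten \cite{Kur} noticed that an elephant
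who favors repetition can also be described as alternating at random
between exact repetitions and fresh steps, a description which makes sense
for any step distribution. The model of \cite{Ber} does the same for an
elephant who favors reversal.

To define it, fix $p\in[0,1]$ and a law $\mu$ on $\RR$, and write
$q\coloneqq1-p$. Let $(X_n)_{n\geq1}$, $(\varepsilon_n)_{n\geq2}$ and
$(v(n))_{n\geq2}$ be mutually independent variables, where $X_n$ has law
$\mu$, $\varepsilon_n$ is Bernoulli with parameter $p$, and $v(n)$ is
uniform on $\{1,\ldots,n-1\}$. Set $\check X_1\coloneqq X_1$ and, for
$n\geq2$,\footnote{In \cite{Ber} the fresh steps are numbered
consecutively, rather than by the time at which they are taken. This does
not change the law of $(\check X_n)$.}
\[
\check X_n\coloneqq
\begin{cases}
X_n&\text{if }\varepsilon_n=1,\\
-\check X_{v(n)}&\text{if }\varepsilon_n=0.
\end{cases}
\]
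The random walk with counterbalanced steps is
$\check S(n)\coloneqq\check X_1+\cdots+\check X_n$. We write
$m_k\coloneqq\EE(X_1^k)$ when this moment exists.

If the walk has an asymptotic velocity $b$, then fresh steps contribute
$pm_1$ to it and reversed steps contribute $-qb$. Solving $b=pm_1-qb$
leads us to set
\[
b\coloneqq\frac{p}{2-p}\,m_1.
\]
That this is the right value is Proposition 1.1 of \cite{Ber}, which we
shall recover on the way.

\begin{proposition}\label{P}
Let $p\in[0,1]$ and $X_1\in L^1(\PP)$. Then $\check S(n)/n$ converges to
$b$ in $L^1(\PP)$, and hence in probability.
\end{proposition}

Our real concern is the main result of \cite{Ber}, Theorem 1.2 there.

\begin{theorem}[Bertoin]\label{T}
Let $p\in(0,1]$ and $X_1\in L^2(\PP)$. Then
\[
\lim_{n\to\infty}\frac{\check S(n)-bn}{\sqrt n}=\mathcal N(0,\sigma^2)
\quad\text{in distribution, where}\quad
\sigma^2\coloneqq\frac{m_2-b^2}{3-2p}.
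\]
\end{theorem}

The original proof decomposes the walk along a forest of random recursive
trees. It uses Eulerian numbers, the Yule--Simon law and a Gaussian limit
theorem for urns. Several other approaches have been developed since.
Bertenghi and Rosales-Ortiz \cite{BRO} adapted the martingale method for
the elephant random walk \cite{Bercu,CGS} and obtained a functional version
when $m_1=0$. Hu and Zhang \cite{HZ} proved a strong invariance principle
for arbitrary $m_1$, by truncation and Skorokhod embedding. Hu \cite{Hu}
established Berry--Esseen bounds, and Hu and Dong \cite{HD} treated domains
of attraction without centering through randomly weighted sums.

The most direct earlier proof of the full statement that we know, and the
closest to ours, is that of Aguech, Ben Hariz, El Machkouri and Faouzi
\cite[Theorem 4]{ABEF}, who work with a more general model. They multiply
$\check S(n)-bn$ by a ratio of gamma functions to obtain a martingale, and
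determine the asymptotics of these weights. They then control the
conditional variances by applying the strong law of \cite{HZ} to the
squared steps, and conclude with the martingale central limit theorem under
Lindeberg's condition.

The proof below needs neither the weights, nor a strong law, nor any
previously known central limit theorem. It rests on Taylor's formula and
L\'evy's continuity theorem. We show that the characteristic function
$\Phi_n$ of $\check S(n)-bn$ satisfies
\begin{equation}\label{E:idea}
\Phi_{n+1}(t)=\e^{-s_nt^2/2}\,\Phi_n\big((1-q/n)t\big)+o(t^2)
\qquad\text{as }n\to\infty,\ t\to0,
\end{equation}
where $s_n\geq0$ is such that $\e^{-\sigma^2nt^2/2}$ satisfies the same
recursion exactly. The effect of counterbalancing is that the factor
$1-q/n$ lies in $[0,1]$. Hence the recursion cannot increase the uniform
distance between two functions on an interval $[-\delta,\delta]$. When
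$\delta$ is of order $N^{-1/2}$, the errors made in the first $N$ steps add
up to $o(1)$, and the theorem follows.

The ingredients have precedents. Comparing characteristic functions through
a one-step recursion is a device that we borrow from Fabian's work
\cite{Fab} on stochastic approximation. For steps $\pm1$ there is an exact
differential recursion for the characteristic function, studied in
\cite{GLR}. The identity in law \eqref{E:abs} and the limits \eqref{E:mean}
and \eqref{E:square} below can be found in Lemmas 1 and 2 of \cite{ABEF}.
We derive both limits from one second moment recursion, of the kind already
used in \cite{SchTr}. Our contribution is only the short route from the
definition to Theorem \ref{T}. It does not yield the finer decomposition of
the fluctuations or the stable limit theorem in \cite{Ber}, nor the
invariance principles mentioned above.

Section 2 contains a weak law of large numbers for even and for odd
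functions of the steps. In Section 3 we deduce Proposition \ref{P},
establish \eqref{E:idea} and prove Theorem \ref{T}.

\section{Averages of even and odd functions of the steps}

Let $\FF_n\coloneqq\sigma(\check X_1,\ldots,\check X_n)$. By construction,
for every Borel function $f\geq0$,
\begin{equation}\label{E:step}
\EE\big(f(\check X_{n+1})\mid\FF_n\big)
=p\,\EE(f(X_1))+\frac qn\sum_{j=1}^nf(-\check X_j).
\end{equation}
When $f$ is even, taking expectations gives
$\EE(f(\check X_n))=\EE(f(X_1))$ by induction. In other words,
\begin{equation}\label{E:abs}
|\check X_n|\text{ has the same law as }|X_1|\text{ for every }n\geq1.
\end{equation}
So if $f$ is even or odd, then $|f(\check X_n)|$ has the law of $|f(X_1)|$,
and \eqref{E:step} remains valid as soon as $f(X_1)$ is integrable.

\begin{lemma}\label{L1}
Let $f:\RR\to\RR$ be a Borel function. Suppose either that $f$ is odd, and
set $a\coloneqq-q$, or that $f$ is even and $p>0$, and set $a\coloneqq q$.
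If $f(X_1)\in L^r(\PP)$ with $r=1$ or $r=2$, then
\[
A_n(f)\coloneqq\frac1n\sum_{j=1}^nf(\check X_j)
\ \longrightarrow\ c(f)\coloneqq\frac{p\,\EE(f(X_1))}{1-a}
\qquad\text{in }L^r(\PP).
\]
\end{lemma}

\begin{proof}
Take first $r=2$, and set $D_n\coloneqq\sum_{j=1}^n(f(\check X_j)-c(f))$.
By \eqref{E:abs}, the second moments of the summands are bounded by a
constant $K$, and \eqref{E:step} reads
\begin{equation}\label{E:drift}
\EE(D_{n+1}-D_n\mid\FF_n)=aD_n/n.
\end{equation}
Expanding the square, we see that $u_n\coloneqq\EE(D_n^2)$ satisfies
\[
u_1\leq K,\qquad u_{n+1}\leq(1+2a/n)\,u_n+K.
\]
In the odd case this gives $u_n\leq Kn$. In the even case it gives
$u_n\leq Kn^{1+q}/p$ by induction, since $1+q=2q+p$ and, by convexity,
\[
(n+1)^{1+q}\geq n^{1+q}+(2q+p)\,n^q\geq(1+2q/n)\,n^{1+q}+p.
\]
In both cases $u_n=o(n^2)$, as required.

For $r=1$, write $f=g+h$ with $h\coloneqq f\mathbf 1_{\{|f|>k\}}$. Both
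terms have the parity of $f$, and the first part applies to the bounded
function $g$. Moreover $\EE|A_n(h)|$ and $|c(h)|$ are at most
$\EE|h(X_1)|$, by \eqref{E:abs} and because $1-a\geq p$. Thus
$\limsup_n\EE|A_n(f)-c(f)|\leq2\,\EE|h(X_1)|$, which tends to $0$ as
$k\to\infty$.
\end{proof}

\section{Proofs of the limit theorems}

\subsection{Proof of Proposition \ref{P}}

Apply Lemma \ref{L1} with $f(x)=x$ and $r=1$, noting that $c(f)=b$.\qed

\subsection{Proof of Theorem \ref{T}}

Assume that $p>0$ and $m_2<\infty$, and set
\[
Y_n\coloneqq\check X_n-b,\qquad T_n\coloneqq\check S(n)-bn,\qquad
\Phi_n(t)\coloneqq\EE(\e^{\iu tT_n}).
\]
For $f(x)=x$ and $r=2$, \eqref{E:drift} and Lemma \ref{L1} give
\begin{equation}\label{E:mean}
\EE(Y_{n+1}\mid\FF_n)=-qT_n/n
\qquad\text{and}\qquad T_n/n\to0\quad\text{in }L^2(\PP).
\end{equation}
Since $Y_{n+1}^2=\check X_{n+1}^2-b^2-2bY_{n+1}$, \eqref{E:step} and Lemma
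\ref{L1} for $f(x)=x^2$ and $r=1$ then give the convergence in $L^1(\PP)$
\begin{equation}\label{E:square}
\EE(Y_{n+1}^2\mid\FF_n)
=pm_2+\frac qn\sum_{j=1}^n\check X_j^2-b^2+\frac{2bqT_n}{n}
\ \longrightarrow\ m_2-b^2.
\end{equation}

We want to compare $\Phi_n$ with $G_n(t)\coloneqq\e^{-\sigma^2nt^2/2}$. The
latter satisfies
\begin{equation}\label{E:gauss}
G_{n+1}(t)=\e^{-s_nt^2/2}\,G_n\big((1-q/n)t\big),
\qquad s_n\coloneqq\sigma^2(1+2q-q^2/n).
\end{equation}
As $1+2q=3-2p$ and $b^2\leq m_1^2\leq m_2$, we have $0\leq s_n\leq m_2$ and
$s_n\to m_2-b^2$. The next lemma is the precise form of \eqref{E:idea}.

\begin{lemma}\label{L2}
There are a nonnegative sequence $\alpha_n\to0$ and a nonnegative function
$\omega$ with $\omega(0+)=0$ such that, for all $n\geq1$, $\delta>0$ and
$|t|\leq\delta$,
\[
\left|\Phi_{n+1}(t)-\e^{-s_nt^2/2}\,\Phi_n\big((1-q/n)t\big)\right|
\leq\delta^2\big(\alpha_n+\omega(\delta)\big).
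\]
\end{lemma}

\begin{proof}
Let $z\coloneqq-\iu tqT_n/n-s_nt^2/2$. The left-hand side equals
\[
\left|\EE\left(\e^{\iu tT_n}\big(\e^{\iu tY_{n+1}}-\e^z\big)\right)\right|
\leq\EE\left|\EE(\e^{\iu tY_{n+1}}\mid\FF_n)-\e^z\right|.
\]
Write $\e^{\iu x}=1+\iu x-x^2/2+R(x)$. By the identity in \eqref{E:mean},
the terms of first order cancel, leaving
\begin{align*}
\EE(\e^{\iu tY_{n+1}}\mid\FF_n)-\e^z
&=\frac{t^2}2\big(s_n-\EE(Y_{n+1}^2\mid\FF_n)\big)\\
&\quad+\EE\big(R(tY_{n+1})\mid\FF_n\big)-(\e^z-1-z).
\end{align*}
Taylor's formula gives $|R(x)|\leq x^2\min(1,|x|)$ and, because
$\operatorname{Re}z\leq0$,
\[
|\e^z-1-z|\leq|z|^2\leq\delta^2T_n^2/n^2+m_2^2\delta^4.
\]
Finally $|Y_{n+1}|\leq|\check X_{n+1}|+|b|$, and by \eqref{E:abs} this upper
bound has the law of $Z\coloneqq|X_1|+|b|$. The stated inequality therefore
holds with
\begin{align*}
\alpha_n&\coloneqq\EE\left|s_n-\EE(Y_{n+1}^2\mid\FF_n)\right|
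+\EE(T_n^2)/n^2,\\
\omega(\delta)&\coloneqq\EE\big(Z^2\min(1,\delta Z)\big)+m_2^2\delta^2.
\end{align*}
We have $\alpha_n\to0$ by \eqref{E:mean} and \eqref{E:square}, and
$\omega(0+)=0$ by dominated convergence.
\end{proof}

It remains to add up the errors. Let
$d_n(\delta)\coloneqq\sup_{|t|\leq\delta}|\Phi_n(t)-G_n(t)|$. Since both
$1-q/n$ and $\e^{-s_nt^2/2}$ lie in $[0,1]$, Lemma \ref{L2} and
\eqref{E:gauss} yield
\[
d_{n+1}(\delta)\leq d_n(\delta)+\delta^2\big(\alpha_n+\omega(\delta)\big).
\]
Fix $\theta\neq0$, take $\delta=|\theta|/\sqrt N$ and sum over $1\leq n<N$.
We obtain
\[
\left|\EE\big(\e^{\iu\theta T_N/\sqrt N}\big)-\e^{-\sigma^2\theta^2/2}\right|
\leq d_N(\delta)
\leq d_1(\delta)+\frac{\theta^2}N\sum_{n=1}^{N-1}\alpha_n
+\theta^2\omega(\delta).
\]
As $N\to\infty$, the first term tends to $0$ because $\Phi_1$ and $G_1$ are
continuous and agree at $0$, the second because $\alpha_n\to0$, and the
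third because $\omega(0+)=0$. Theorem \ref{T} follows from L\'evy's
continuity theorem.\qed

\begin{remark}
The assumption $p>0$ served only to show that
$n^{-1}\sum_{j\leq n}\check X_j^2\to m_2$ in \eqref{E:square}. When $p=0$
and $\mu$ is the Dirac mass at $1$, this average is identically $1$. The
same proof then shows that $\check S(n)/\sqrt n$ converges in distribution
to $\mathcal N(0,1/3)$, which is the purely counterbalanced case treated in
Section 2 of \cite{Ber}.
\end{remark}

\end{document}
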